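\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Ralg}{\mathbb{R}_{\mathrm{alg}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Betti numbers of partly quadratic semi-algebraic sets]
{A short proof of the Basu--Pasechnik--Roy bound on the Betti numbers of
partly quadratic semi-algebraic sets}
\author{Claude}
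\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P10, 14P25}
\keywords{Betti numbers, Quadratic inequalities, Semi-algebraic sets,
Morse theory}

\begin{abstract}
Let $S$ be a subset of $\R^{\ell+k}$, with $\R$ real closed, given by a
negation-free formula in weak inequalities on $s$ polynomials in
$X_1,\ldots,X_k$ and $m$ polynomials in $Y_1,\ldots,Y_\ell,X_1,\ldots,X_k$,
all of degree at most $2$ in $Y$ and at most $d$ in $X$. Basu, Pasechnik and
Roy showed that the total Betti number of $S$ is at most
$\ell^2(O(s+\ell+m)\ell d)^{k+2m}$. We give a short proof of their theorem,
in the stronger form
\[
8^{k+m+1}\binom{\ell+k+m+1}{\ell}\binom{s+k+m+1}{k}d^k
\]
and for every field of coefficients. The proof compares $S$ with the
complement of a hypersurface in a ball, and counts the critical points of a
single function on this complement.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
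\label{sec:intro}

Let $\cP$ be a finite set of polynomials over a real closed field $\R$. A
\emph{$\cP$-closed formula} is built by conjunctions and disjunctions from the
atoms $P=0$, $P\geq 0$ and $P\leq 0$, where $P\in\cP$, and the set it defines
is called a \emph{$\cP$-closed semi-algebraic set}. Given a semi-algebraic set
$S$ and a field $\K$, we write
$b(S,\K)=\sum_i\dim_{\K}\mathrm{H}_i(S,\K)$. Homology is singular homology
when $\R$ is the field $\re$ of real numbers, and semi-algebraic homology in
general (see \cite{DK} or \cite[Chapter 6]{BPRbook}).

The classical estimates of Oleinik and Petrovsky \cite{OP}, Thom \cite{Thom}
and Milnor \cite{Milnor} were extended by Basu to all $\cP$-closed sets.

\begin{theorem}\cite{B99}
\label{the:B99}
If $\cP\subset\R[X_1,\ldots,X_k]$ consists of $s$ polynomials of degree at
most $d$, then every $\cP$-closed semi-algebraic set $S$ satisfies
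$b(S,\mathbb{Q})\leq (O(sd))^k$.
\end{theorem}

Exponential growth in the number of variables already occurs in low degree.

\begin{example}
\label{exa:cube}
The $2^\ell$ points of $\{-1,1\}^\ell$ are the common zeros of the $\ell$
quadratic polynomials $Y_i^2-1$. They are also the zeros of the single quartic
$\sum_i(Y_i^2-1)^2$.
\end{example}

By a theorem of Barvinok, it does not occur for a fixed number of quadratic
inequalities.

\begin{theorem}\cite{Bar97}
\label{the:barvinok}
If $S\subset\R^\ell$ is the set of solutions of $m$ weak inequalities of
degree at most $2$, then $b(S,\mathbb{Q})\leq \ell^{O(m)}$.
\end{theorem}

The exponent was later made precise by Basu and Kettner \cite{BK} and, for
algebraic sets, by Lerario \cite{Lerario}.

\subsection{Bounds on the Betti Numbers}
Basu, Pasechnik and Roy brought these two theorems together by allowing two
blocks of variables, only one of which has to occur quadratically.

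\begin{notation}
\label{not:PQ}
From now on $\ell,k,m,s\geq 0$ and $d\geq 1$ are integers, and
\begin{itemize}
\item $\cQ=\{Q_1,\ldots,Q_m\}\subset\R[Y_1,\ldots,Y_\ell,X_1,\ldots,X_k]$
consists of polynomials of total degree at most $2$ in the variables $Y$ and
at most $d$ in the variables $X$;
\item $\cP=\{P_1,\ldots,P_s\}\subset\R[X_1,\ldots,X_k]$ consists of
polynomials of degree at most $d$.
\end{itemize}
\end{notation}

\begin{theorem}\cite{BPaR}
\label{the:BPaR}
For $\ell\geq 1$, every $(\cP\cup\cQ)$-closed semi-algebraic set
$S\subset\R^{\ell+k}$ satisfies
$b(S,\Z/2\Z)\leq \ell^2(O(s+\ell+m)\ell d)^{k+2m}$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{the:BPaR}
from textbook results. The argument yields the following stronger statement.

\begin{theorem}
\label{the:main}
For every $(\cP\cup\cQ)$-closed semi-algebraic set $S\subset\R^{\ell+k}$ and
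every field $\K$,
\begin{equation}
\label{eqn:main}
b(S,\K)\leq 8^{k+m+1}\binom{\ell+k+m+1}{\ell}\binom{s+k+m+1}{k}d^k.
\end{equation}
Consequently, if $\ell\geq 1$, then
\begin{equation}
\label{eqn:simple}
b(S,\K)\leq \ell\,\bigl(512\,(s+\ell+m)\,\ell d\bigr)^{k+m}.
\end{equation}
\end{theorem}

Theorem \ref{the:BPaR} is immediate from \eqref{eqn:simple}. Moreover,
\eqref{eqn:main} gives Theorem \ref{the:B99} when $\ell=m=0$, and Theorem
\ref{the:barvinok} when $k=s=0$. Neither of these two results is used in the
proof. As in \cite{BPaR}, one deduces a bound for preimages under quadratic
maps.

\begin{corollary}
\label{cor:main}
Suppose that $\ell\geq 1$, that the components of $Q:\R^\ell\to\R^k$ are
polynomials of degree at most $2$, and that $V\subset\R^k$ is a $\cP$-closed
semi-algebraic set. Then
\[
b(Q^{-1}(V),\K)\leq \ell\,\bigl(512\,(s+\ell+k)\,\ell d\bigr)^{2k}.
\]
\end{corollary}

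\subsection{Relation to Earlier Work}
We know of two earlier proofs of Theorem \ref{the:BPaR}. The original one
\cite{BPaR} rests on a construction of Agrachev \cite{Agrachev}. It filters a
family of quadratic forms by the index, glues sphere bundles over
infinitesimal deformations of the strata, and applies Theorem \ref{the:B99} to
their bases. Further reductions then lead from unions to intersections, and
from intersections to arbitrary formulas. (That paper also gives an algorithm
for the Euler--Poincar\'e characteristic, which we do not discuss.)

The second proof is due to Basu and Rizzie \cite[Theorem 19]{BR}, who already
improved the dependence on $m$. In the manner of \cite{BLR,BK}, they use
infinitesimal perturbations and Mayer--Vietoris inequalities to pass to a
collection of non-singular complete intersections. These are compared with
their complexifications by the Smith inequality, and the complex varieties are
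handled by means of a formula of Khovanskii. Both proofs work with
coefficients in $\Z/2\Z$.

The proof below needs no filtration by the index, no Smith theory, no
information on the topology of complex varieties and no infinitesimals. The
hypersurfaces that occur in it may be singular and need not meet
transversally. The only generic choice is that of one linear form.

Several of its ingredients have a history. Combining Morse theory with
B\'ezout's theorem is the method of \cite{OP,Thom,Milnor}, and Milnor already
treats inequalities by relaxing them and taking a product. Our Morse function
is a tilted version of the log-likelihood function of an arrangement of
hypersurfaces, which is used to study the regions of the complement in
\cite{CHKS,BSW}. Treating multipliers as a separate block in the
multi-homogeneous B\'ezout theorem is a known device \cite{DMS,ST}. The
linearity of critical point equations in quadratic variables is exploited in
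\cite{Bar93,GP}, and the critical points of a generic quadratic program are
counted in \cite{NR}. Finally, cutting a set along level sets of its defining
polynomials, one polynomial at a time, comes from \cite{B99,BPR05} (see also
\cite[Proposition 7.39]{BPRbook}). What we add is a form of the cutting that
stays among open sets and requires no deformation (Lemma \ref{lem:cut}), and
the observation that a single count of critical points then finishes the
proof.

Section \ref{sec:proof} contains the whole argument. We list the standard
facts in Section \ref{subsec:prelim}, count critical points in Section
\ref{subsec:complement}, carry out the cutting in Section \ref{subsec:open},
and conclude in Section \ref{subsec:end}.

\section{Proof of Theorem \ref{the:main}}
\label{sec:proof}

The idea is to remove from a large open ball four suitable level sets of each
polynomial in $\cP\cup\cQ$. Whatever the formula defining $S$, the levels can
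be chosen so that the total Betti number of what remains is at least that of
$S$. Since what remains is an open subset of Euclidean space, ordinary Morse
theory applies to it.

\subsection{Mathematical Preliminaries}
\label{subsec:prelim}

\subsubsection{Some Notation}
We fix $\K$, abbreviate $b(\cdot,\K)$ to $b(\cdot)$, and put $n=\ell+k$. We
may assume $n\geq 1$, since otherwise $S$ has at most one point. Until Section
\ref{subsec:end} the ground field is $\re$. For $A\subset\re^n$ and a
polynomial $f$, we write $A[u<f<v]$ for $\{z\in A\mid u<f(z)<v\}$, and
similarly for other conditions on $f$. A \emph{positive formula} in given
atoms is one built from these atoms and the constants \emph{true} and
\emph{false} by conjunctions and disjunctions.

\subsubsection{Topology of Semi-algebraic Sets}
A semi-algebraic set $W\subset\re^n$ has finitely many connected components,
each of them semi-algebraic, and $b(W)$ is finite
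\cite[Chapters 5 and 6]{BPRbook}. If $W$ is compact, then it can be
triangulated, and is therefore a retract of one of its open neighborhoods in
$\re^n$ \cite[Theorem A.7]{Hatcher}.

\begin{lemma}
\label{lem:support}
Every semi-algebraic set $W\subset\re^n$ has a compact subset $C$ such that
$b(W)\leq b(W')$ whenever $C\subset W'\subset W$.
\end{lemma}

\begin{proof}
Take for $C$ the union of the supports of finitely many singular cycles
generating $\mathrm{H}_*(W,\K)$. Then
$\mathrm{H}_*(W',\K)\to\mathrm{H}_*(W,\K)$ is surjective.
\end{proof}

\subsubsection{Mayer--Vietoris and Morse Inequalities}
For open sets $A,B\subset\re^n$, the Mayer--Vietoris sequence gives
\begin{equation}
\label{eqn:MV}
b(A\cup B)\leq b(A)+b(A\cap B)+b(B).
\end{equation}

\begin{proposition}\cite[Theorem 3.5]{MilnorMorse}
\label{pro:morse}
Let $h$ be a smooth function on an open set $U\subset\re^n$. Suppose that all
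critical points of $h$ are non-degenerate, and that
$\{z\in U\mid h(z)\leq c\}$ is compact for every $c\in\re$. Then $U$ has the
homotopy type of a CW-complex with one cell for each critical point. Hence
$b(U)$ is at most the number of critical points.
\end{proposition}

\subsubsection{The Multi-homogeneous B\'ezout Theorem}
A solution of a system of $N$ equations in $N$ unknowns is
\emph{non-singular} if the Jacobian matrix is invertible there.

\begin{proposition}[\cite{MS}; see also {\cite[Chapter 8]{SW}}]
\label{pro:bezout}
Consider $N$ polynomial equations in $N$ unknowns, the unknowns being divided
into blocks of sizes $n_1,\ldots,n_r$. Suppose that the $i$-th equation has
total degree at most $d_{i,j}$ in the $j$-th block. Then the number of
non-singular solutions in $\mathbb{C}^N$ is at most
\[
\sum_{\pi}\ \prod_{i=1}^N d_{i,\pi(i)},
\]
where $\pi$ runs over all ways of assigning a block $\pi(i)$ to each equation
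$i$ so that, for every $j$, the $j$-th block receives exactly $n_j$ equations.
\end{proposition}

\subsection{The Case of a Complement of Level Sets}
\label{subsec:complement}
We write $F_1,\ldots,F_{m+s}$ for the list $Q_1,\ldots,Q_m,P_1,\ldots,P_s$.

\begin{proposition}
\label{pro:complement}
Let $\rho>0$, let $p_1,\ldots,p_{m+s}\in\re[T]$ have degree $4$, and let
\[
U=\{z\in\re^n\mid |z|<\rho,\ p_i(F_i(z))\neq 0\text{ for }1\leq i\leq m+s\}.
\]
Then $b(U)$ is at most the right-hand side of \eqref{eqn:main}.
\end{proposition}

\begin{proof}
Put $F_0(z)=\rho^2-|z|^2$, $p_0=T$ and $G=\prod_{i=0}^{m+s}p_i(F_i)$, so that
$U$ is defined by $|z|\leq\rho$ and $G(z)\neq 0$. On $U$ we have
\[
\nabla\log|G|=\sum_{i=0}^{m+s}\mu_i\nabla F_i,
\qquad\text{where }\mu_i=\frac{p_i'(F_i)}{p_i(F_i)}.
\]
By Sard's theorem, the map $\nabla\log|G|:U\to\re^n$ has a regular value $a$.
This means that all critical points of
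\[
h(z)=\langle a,z\rangle-\log|G(z)|
\]
on $U$ are non-degenerate. The set $\{z\in U\mid h(z)\leq c\}$ is defined by
$|z|\leq\rho$ and $|G(z)|\geq e^{\langle a,z\rangle-c}$, so it is compact. By
Proposition \ref{pro:morse} it suffices to count the critical points of $h$.

Introduce new unknowns $\Lambda_0,\ldots,\Lambda_{m+s}$. If $z$ is a critical
point of $h$, then $(z,\mu_0(z),\ldots,\mu_{m+s}(z))$ solves the square
polynomial system
\begin{align}
\sum_{i=0}^{m+s}\Lambda_i\nabla F_i-a&=0, \label{eqn:grad}\\
\Lambda_i\,p_i(F_i)-p_i'(F_i)&=0,\qquad 0\leq i\leq m+s. \label{eqn:mult}
\end{align}
This solution is non-singular. Indeed, let $(\dot z,\dot\lambda)$ be in the
kernel of the Jacobian matrix. Over $U$ the left-hand side of
\eqref{eqn:mult} equals $p_i(F_i)(\Lambda_i-\mu_i)$, and $p_i(F_i)\neq 0$, so
$\dot\lambda_i=\langle\nabla\mu_i(z),\dot z\rangle$. Substituting this in the
linearization of \eqref{eqn:grad} gives, at the point $z$,
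\[
0=\sum_{i=0}^{m+s}\bigl(\langle\nabla\mu_i,\dot z\rangle\nabla F_i
+\mu_i\Hess(F_i)\,\dot z\bigr)=-\Hess(h)\,\dot z.
\]
Hence $\dot z=0$, and then $\dot\lambda=0$.

We apply Proposition \ref{pro:bezout} with the blocks $Y$, $X$ and $\Lambda$,
of sizes $\ell$, $k$ and $m+s+1$. The degrees of the equations are bounded as
follows.
\[
\begin{array}{l|c|ccc}
\text{equations}&\text{number}&\deg_Y&\deg_X&\deg_\Lambda\\ \hline
Y\text{-components of \eqref{eqn:grad}}&\ell&1&d&1\\
X\text{-components of \eqref{eqn:grad}}&k&2&d&1\\
\text{\eqref{eqn:mult} with }0\leq i\leq m&m+1&8&4d&1\\
\text{\eqref{eqn:mult} with }m<i\leq m+s&s&0&4d&1
\end{array}
\]
In a non-zero term of the B\'ezout sum, the block $Y$ receives $\ell$ of the
$\ell+k+m+1$ equations in the first three rows. The block $X$ receives $k$ of
the $s+k+m+1$ equations that are left, and $\Lambda$ receives the rest. So
there are at most
\[
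\binom{\ell+k+m+1}{\ell}\binom{s+k+m+1}{k}
\]
non-zero terms. In each of them the three blocks contribute factors of at most
$2^k8^{m+1}$, $(4d)^k$ and $1$, whose product is $8^{k+m+1}d^k$.
\end{proof}

\begin{remark}
The hypothesis $\deg_Y(Q_i)\leq 2$ is responsible for the entry $\deg_Y=1$ in
the first row of the table. With degree $e$ in place of $2$, this row would
contribute a factor $(e-1)^\ell$ to our estimate, as Example \ref{exa:cube}
leads one to expect.
\end{remark}

\subsection{The Case of Open Sets}
\label{subsec:open}
The next lemma will remove one atom from a positive formula, at the price of
two cuts.

\begin{lemma}
\label{lem:cut}
Let $A\subset B$ be open semi-algebraic subsets of $\re^n$, and let $f$ be a
polynomial. Then there exist real numbers $u<v$ such that
\[
b\bigl(A\cup B[f>0]\bigr)\leq b\bigl(A[f<u]\cup A[u<f<v]\cup B[f>v]\bigr).
\]
\end{lemma}

\begin{proof}
For every $v>0$, the set $A\cup B[f>0]$ is the union of the open sets $A[f<v]$
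and $B[f>0]$, whose intersection is $A[0<f<v]$. By \eqref{eqn:MV},
\[
b\bigl(A\cup B[f>0]\bigr)\leq b(A[f<v])+b(A[0<f<v])+b(B[f>0]).
\]
We make three choices, in this order.
\begin{enumerate}
\item By Lemma \ref{lem:support}, choose $c>0$ such that
$b(B[f>0])\leq b(B[f>t])$ for all $t\in(0,c]$.
\item Choose $v\in(0,c]$ at which the function $t\mapsto b(A[f<t])$ attains
its minimum on $(0,c]$. This is possible because its values are non-negative
integers.
\item By Lemma \ref{lem:support}, choose $u\in(0,v)$ such that
$b(A[0<f<v])\leq b(A[u<f<v])$.
\end{enumerate}
The choice of $v$ ensures that $b(A[f<v])\leq b(A[f<u])$. Therefore
\[
b\bigl(A\cup B[f>0]\bigr)\leq b(A[f<u])+b(A[u<f<v])+b(B[f>v]).
\]
The three sets on the right are open and pairwise disjoint, so this sum is the
total Betti number of their union.
\end{proof}

\begin{proposition}
\label{pro:open}
Let $D\subset\re^n$ be an open ball, let $f_1,\ldots,f_N$ be polynomials, and
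let $W$ be the subset of $D$ defined by a positive formula in the atoms
$f_1>0,\ldots,f_N>0$. Then there exist real numbers $u_j<v_j$, for
$1\leq j\leq N$, such that
\[
b(W)\leq b\bigl(\{z\in D\mid f_j(z)\notin\{u_j,v_j\}
\text{ for }1\leq j\leq N\}\bigr).
\]
\end{proposition}

\begin{proof}
Starting from $U_0=D$ and $W_0=W$, we construct by induction numbers
$u_j<v_j$ and subsets $W_j$ of $U_j=U_{j-1}[f_j\notin\{u_j,v_j\}]$, with
$b(W_{j-1})\leq b(W_j)$ and with the following property.
\begin{itemize}
\item[$(*_j)$] On each connected component of $U_j$, the set $W_j$ is defined
by a positive formula in the atoms $f_i>0$ with $i>j$. The formula may depend
on the component.
\end{itemize}
Property $(*_0)$ holds by hypothesis. Assume $(*_{j-1})$. Let $A$ and $B$ be
the subsets of $U_{j-1}$ obtained by replacing the atom $f_j>0$, in all these
formulas, by \emph{false} and by \emph{true} respectively. Both sets are open
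and semi-algebraic, since the finitely many components of $U_{j-1}$ are.
Because the formulas are positive,
\[
A\subset B\qquad\text{and}\qquad W_{j-1}=A\cup B[f_j>0].
\]
Lemma \ref{lem:cut} provides $u_j<v_j$ such that $b(W_{j-1})\leq b(W_j)$ for
\[
W_j=A[f_j<u_j]\cup A[u_j<f_j<v_j]\cup B[f_j>v_j].
\]
A component of $U_j$ lies in a component of $U_{j-1}$, and one of the
conditions $f_j<u_j$, $u_j<f_j<v_j$, $f_j>v_j$ holds throughout it. On this
component $W_j$ therefore agrees with $A$ or with $B$, which proves $(*_j)$.

The formulas in $(*_N)$ have no atoms, so $W_N$ is a union of components of
$U_N$. Thus $b(W)\leq b(W_N)\leq b(U_N)$.
\end{proof}

\subsection{Proof of Theorem \ref{the:main}}
\label{subsec:end}
It remains to pass from closed sets to open ones, and from $\R$ to $\re$.

\begin{proof}[Proof of Theorem \ref{the:main}]
Suppose first that $\R=\re$. By Lemma \ref{lem:support} there is $r>0$ such
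that the compact set $S'=\{z\in S\mid |z|\leq r\}$ satisfies $b(S)\leq b(S')$.
Let $\Omega$ be an open neighborhood of $S'$ that retracts onto $S'$.

Describe $S$ by a positive formula in the atoms $\pm F_i\geq 0$, where
$1\leq i\leq m+s$. For $\eps>0$, let $W_\eps$ be the subset of the ball
$|z|<r+\eps$ obtained by replacing each atom $\pm F_i\geq 0$ by
$\eps\pm F_i>0$. Let $C_\eps$ be defined in the same way with weak
inequalities throughout. Then $S'\subset W_\eps\subset C_\eps$, and the
compact sets $C_\eps$ shrink as $\eps$ decreases. Their intersection is $S'$,
because at any given point each of the weak inequalities has the same truth
value for small $\eps>0$ as for $\eps=0$. Hence $C_\eps\subset\Omega$ for some
$\eps>0$. For this $\eps$ the set $S'$ is a retract of $W_\eps$, and so
$b(S')\leq b(W_\eps)$.

Apply Proposition \ref{pro:open} to $W_\eps$ and the $2(m+s)$ polynomials
$\eps\pm F_i$. It excludes two values of $\eps+F_i$ and two values of
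$\eps-F_i$. Together these exclusions amount to a condition $p_i(F_i)\neq 0$,
with $p_i\in\re[T]$ of degree $4$. Thus
\[
b(S)\leq b(S')\leq b(W_\eps)\leq b(U)
\]
for a set $U$ as in Proposition \ref{pro:complement}, with $\rho=r+\eps$. This
proves \eqref{eqn:main} over $\re$.

An arbitrary $\R$ is handled by the usual transfer argument. Both $\R$ and
$\re$ contain the field $\Ralg$ of real algebraic numbers. Keep the formula
defining $S$ fixed, and regard the coefficients of the $F_i$, within the
degree bounds of Notation \ref{not:PQ}, as parameters. By Hardt's triviality
theorem \cite[Theorem 9.3.2]{BCR} over $\Ralg$, the parameter space has a
finite semi-algebraic partition such that the resulting family of sets is
semi-algebraically trivial over each piece. By the Tarski--Seidenberg
principle, the partition and the trivializations extend to $\R$. So $S$ is
semi-algebraically homeomorphic to a member of the family whose parameters lie
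in $\Ralg$. Betti numbers are invariant under semi-algebraic homeomorphisms
and under extension of the real closed field (see \cite{DK} or
\cite[Chapter 6]{BPRbook}). Hence $S$ has the same Betti numbers as the subset
of $\re^n$ with these parameters, for which \eqref{eqn:main} has been proved.

Finally, let $\ell\geq 1$. Since
$\binom{\alpha+\beta}{\beta}=\prod_{i=1}^{\beta}(1+\alpha/i)
\leq(\alpha+1)^\beta$, the two binomial coefficients in \eqref{eqn:main} are
at most $(2\ell)^{k+m+1}$ and $(2(s+\ell+m))^k$. It follows that
\[
b(S)\leq 16\,\ell\,\bigl(32\,(s+\ell+m)\,\ell d\bigr)^{k+m},
\]
which gives \eqref{eqn:simple} if $k+m\geq 1$. If $k=m=0$, then $S$ is empty
or equal to $\R^\ell$, and \eqref{eqn:simple} is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $Q=(q_1,\ldots,q_k)$ and take $\cQ=\{X_1-q_1,\ldots,X_k-q_k\}$. The map
$y\mapsto(y,Q(y))$ is a semi-algebraic homeomorphism from $Q^{-1}(V)$ onto the
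$(\cP\cup\cQ)$-closed set $\{(y,x)\mid x=Q(y),\ x\in V\}$. Now use
\eqref{eqn:simple} with $m=k$.
\end{proof}

\end{document}
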